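\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\tilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\boldsymbol{1}}

\title{An elementary proof of second order convergence for a time
discretization of the non-linear filtering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisan and Ortiz-Latorre introduced a time discretization of the
Kallianpur--Striebel functionals whose $L^p$ error is of the order of the
squared mesh of the partition. We give a short proof of their theorem, under
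the same hypotheses and with the same bound on the mesh. The error solves a
linear equation with adapted integrands, so Gronwall's lemma reduces the
theorem to an estimate over one time step, and that estimate follows from
It\^o's product rule. No Malliavin calculus, martingale representation or
anticipating integral is used.
\end{abstract}

\noindent\textbf{MSC:} 60G35, 60H35, 93E11.\\
\textbf{Keywords:} non-linear filtering, second order time discretization,
Zakai equation.

\section{Introduction}

In stochastic filtering one follows a diffusion $X$, the signal, through a
noisy observation process $Y$. The object to be computed is the law $\pi_t$ of
$X_t$ given the observations up to time $t$. The Kallianpur--Striebel formula
writes $\pi_t$ as an average over signal paths, each weighted by a likelihood
that contains a stochastic integral against $Y$. A numerical method built on
this formula must discretize that integral along a partition, and the error
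made there limits the accuracy of the whole method. See \cite{BC} for an
account of the theory and of the algorithms.

Picard \cite{Pi} froze the signal on each interval of the partition and
obtained an error of order $\delta$, where $\delta$ is the mesh. Tanaka
\cite{Ta} reproved and extended this result with partial Malliavin calculus.
Crisan and Ortiz-Latorre \cite{CO14} added the first order It\^o--Taylor terms
to Picard's scheme and obtained an error of order $\delta^2$. Their argument
linearizes the difference of the two likelihoods over the whole of $[0,t]$,
expands the resulting coefficient by the Stroock--Taylor formula, and bounds the
kernels through Malliavin derivatives. The integrands against $dY$ that arise
in this way depend on the entire observation path. The later paper \cite{CO17}
treats schemes of every order, using the same tools together with backward
martingales. At order two it gives an $L^2$ bound under stronger smoothness
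assumptions.

The purpose of this paper is to prove the theorem of \cite{CO14} by ordinary
It\^o calculus. We take the stochastic differential of the difference of the
likelihoods instead of linearizing it. After conditioning on the observations,
the error satisfies the Zakai equation in semigroup form with some source
terms, and every integrand is adapted. Each source term involves the Taylor
remainder at a single time. That remainder has size $\delta$, but its
conditional mean against a smooth function of the signal has size $\delta^2$.
Gronwall's lemma then gives the result.

The ingredients have precedents. The semigroup form of the Zakai equation is
classical, and Crisan and Li \cite{CL} use it to avoid anticipating integrals in
the analysis of a particle filter. Crisan, Kurtz and Ortiz-Latorre \cite{CKO}
derive an evolution equation for the leading error coefficient of Picard's
scheme. Reducing a global weak error to one-step errors by means of the
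semigroup is the standard method for discretized stochastic differential
equations \cite{TT}. Our moment bound for the discretized likelihood starts
from the Gaussian conditioning used in \cite{CO14}, and the passage to the
normalized filter is the usual quotient argument \cite{CO14,Ta}. What appears
to be new is the use of the semigroup equation for the error of the second
order scheme, together with the one-step estimate of Lemma~\ref{lem:local}.

Section~\ref{sec:frame} describes the model and Section~\ref{sec:main} states
the result, Theorem~\ref{thm:main}. Section~\ref{sec:general} bounds the error
of a general approximate likelihood by its local errors. In
Section~\ref{sec:proof} we state two lemmas about the second order scheme and
deduce Theorem~\ref{thm:main}. The two lemmas are proved in
Section~\ref{sec:tech}.

\section{The framework}\label{sec:frame}

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_s),P)$
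satisfying the usual conditions, let
\[
X_s=X_0+\int_0^s f(X_u)\,du+\int_0^s\sigma(X_u)\,dV_u,\qquad
Y_s=\int_0^s h(X_u)\,du+W_s .
\]
Here $X$ takes values in $\R^{d_X}$, $X_0$ is $\mathcal F_0$-measurable, and
$V$ and $W$ are independent $(\mathcal F_s)$-Brownian motions of dimensions
$d_V$ and $d_Y$. The coefficients $f,\sigma$ are Lipschitz and $h$ is bounded
and measurable. We fix $t>0$, write $(\cY_s)$ for the augmented filtration of
$Y$, and set $\pi_t(\varphi)=\mathbb E[\varphi(X_t)\mid\cY_t]$.

As in \cite{CO14}, put $V^0_s=Y^0_s=s$ and
$h^0=-\frac12\sum_{i=1}^{d_Y}(h^i)^2$. The likelihood is
\[
Z_s=\exp\Big(\sum_{i=0}^{d_Y}\int_0^s h^i(X_u)\,dY^i_u\Big).
\]
Define $\tilde P$ on $\mathcal F_t$ by $d\tilde P=Z_t^{-1}dP$. By Girsanov's
theorem, under $\tilde P$ the law of $(X_0,V)$ is unchanged and $Y$ is a
Brownian motion on $[0,t]$ independent of $(X_0,V)$. We write $\E$ for
expectation under $\tilde P$ and $\|\cdot\|_q$ for the norm of $L^q(\tilde P)$.
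The Kallianpur--Striebel formula \cite[Chapter 3]{BC} reads
\[
\pi_t(\varphi)=\frac{\rho_t(\varphi)}{\rho_t(\one)},\qquad
\rho_t(\varphi)=\E[\varphi(X_t)Z_t\mid\cY_t].
\]

\section{Main result}\label{sec:main}

Let $\mathcal B_b$ denote the bounded Borel functions. A function of class
$C^k$ belongs to $C_b^k$ if its derivatives of orders $1,\dots,k$ are bounded,
and to $C_P^k$ if its derivatives of orders $0,\dots,k$ grow at most
polynomially. Set
\[
L^0\psi=f\cdot\nabla\psi+\tfrac12\operatorname{tr}(\sigma\sigma^T\nabla^2\psi),
\qquad L^r\psi=\sigma_r\cdot\nabla\psi,\quad r=1,\dots,d_V,
\]
where $\sigma_r$ is the $r$th column of $\sigma$. It\^o's formula then takes
the form $d\psi(X_s)=\sum_{r=0}^{d_V}L^r\psi(X_s)\,dV_s^r$.

For a partition $\tau=\{0=t_0<\dots<t_n=t\}$, let $\delta_j=t_j-t_{j-1}$ and
$\delta=\max_j\delta_j$, and let $\tau(s)$ be the last partition point not
exceeding $s$. The scheme of \cite{CO14} replaces $h^i(X_s)$, for
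$i=0,\dots,d_Y$, by
\begin{equation}\label{eq:scheme}
g^{\tau,i}_s=h^i(X_{\tau(s)})
+\sum_{r=0}^{d_V}L^rh^i(X_{\tau(s)})\,(V^r_s-V^r_{\tau(s)}).
\end{equation}
The discretized likelihood and filters are
\[
Z^{\tau,2}_s=\exp\Big(\sum_{i=0}^{d_Y}\int_0^s g^{\tau,i}_u\,dY^i_u\Big),\qquad
\rho^{\tau,2}_t(\varphi)=\E[\varphi(X_t)Z_t^{\tau,2}\mid\cY_t],\qquad
\pi^{\tau,2}_t(\varphi)=\frac{\rho^{\tau,2}_t(\varphi)}{\rho^{\tau,2}_t(\one)}.
\]
Finally, let $\|Lh\|_\infty$ be the maximum of $\|L^rh^i\|_\infty$ over
$1\le i\le d_Y$ and $1\le r\le d_V$.

\begin{theorem}\label{thm:main}
Assume that $f,\sigma\in\mathcal B_b\cap C_b^2$, that
$h\in\mathcal B_b\cap C_b^2\cap C_P^4$, and that all moments of $X_0$ are
finite. Let $p\ge1$, $\varphi\in C_P^2$ and
\[
\delta_0=\frac{1}{2p\,\|Lh\|_\infty\sqrt{d_Yd_V}}\in(0,\infty].
\]
There is a constant $C$ such that every partition of $[0,t]$ with
$\delta<\delta_0$ satisfies
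\begin{equation}\label{eq:rho}
\|\rho_t(\varphi)-\rho_t^{\tau,2}(\varphi)\|_{2p}\le C\delta^2
\end{equation}
and
\begin{equation}\label{eq:pi}
\|\pi_t(\varphi)-\pi_t^{\tau,2}(\varphi)\|_p\le C\delta^2,\qquad
\mathbb E\big[|\pi_t(\varphi)-\pi_t^{\tau,2}(\varphi)|^p\big]\le C\delta^{2p}.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{CO14}, where \eqref{eq:rho} is stated in
$L^p$. The normalized estimate is stated there under the additional hypothesis
$\sup_\tau\|\pi_t^{\tau,2}(\varphi)\|_{2p+\varepsilon}<\infty$, which we do not
need; remarks in \cite{CO14,CLO} already indicate that it can be verified. That
estimate is printed in \cite{CO14} with the two left-hand sides of
\eqref{eq:pi} next to each other. We bound each of them, which also bounds
their product by $C\delta^{2p}$.
\end{remark}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. They imply
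that, for $0\le i\le d_Y$ and $0\le r\le d_V$,
\begin{equation}\label{eq:reg}
h^i\in\mathcal B_b\cap C_b^2,\qquad L^rh^i\in\mathcal B_b\cap C_P^2 .
\end{equation}
They also imply that $X_s$ and $Z_s$ are bounded in every $L^m(\tilde P)$,
$m<\infty$, uniformly in $s\le t$. Choose an integer $k\ge0$ for which the norm
\[
\|\psi\|_*=\sup_x\,(1+|x|)^{-k}
\big(|\psi(x)|+|\nabla\psi(x)|+|\nabla^2\psi(x)|\big)
\]
of $\varphi$ is finite, and let $\mathcal U=\{\psi\in C^2:\|\psi\|_*\le1\}$.
Constants denoted by $C$ do not depend on the partition, on time variables in
$[0,t]$, or on $\psi\in\mathcal U$.

\section{A general approximation result}\label{sec:general}

We first recall three standard facts. Let $(\cX_s)$ be the augmented filtration
generated by $X_0$ and $V$, and let $\cH_s=\cX_s\vee\cY_t$. Under $\tilde P$,
on $[0,t]$, $V$ is a Brownian motion for $(\cH_s)$ and $Y$ is a Brownian motion
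for $(\cX_t\vee\cY_s)$.

Let $B$ be one of the $V^r$ or $Y^i$, the index $0$ included, and let $U$ be
progressive for the corresponding filtration. The Burkholder--Davis--Gundy and
Minkowski inequalities give, for $q\ge2$,
\begin{equation}\label{eq:bdg}
\Big\|\int_a^sU_u\,dB_u\Big\|_q^2\le C\int_a^s\|U_u\|_q^2\,du .
\end{equation}
Next, if $U$ is $(\cX_t\vee\cY_u)$-progressive and $\E\int_0^tU_u^2du<\infty$,
then $\E[U_u\mid\cY_t]=\E[U_u\mid\cY_u]$ is adapted and
\begin{equation}\label{eq:fubini}
\E\Big[\int_0^sU_u\,dY^i_u\Bigm|\cY_t\Big]=\int_0^s\E[U_u\mid\cY_t]\,dY^i_u .
\end{equation}
Indeed, the increments of $Y$ after time $u$ are independent of
$\cX_t\vee\cY_u$, the identity is immediate for step processes, and it extends
by the It\^o isometry. Lastly, let $X^x$ be the signal started at $x$ and
$P_s\psi(x)=\E[\psi(X^x_s)]$. The Markov property reads
\begin{equation}\label{eq:markov}
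\E[\psi(X_s)\mid\cH_u]=P_{s-u}\psi(X_u),\qquad u\le s .
\end{equation}

\begin{lemma}\label{lem:semigroup}
For $\psi\in\mathcal U$, $s\le t$ and $1\le i\le d_Y$, we have
$\|P_s\psi\|_*+\|h^iP_s\psi\|_*\le C$.
\end{lemma}

\begin{proof}
We use the classical theorem on differentiation with respect to the initial
point \cite[Chapter 5, \S5]{Fr}. For $f,\sigma\in C_b^2$, the map
$x\mapsto X_s^x$ is twice differentiable in mean square, and its derivatives
solve the formally differentiated equations. For $\psi\in C_P^2$, the function
$P_s\psi$ is $C^2$ and its derivatives are given by the chain rule under the
expectation.

The equations for $\partial X^x$ and $\partial^2X^x$ are linear with bounded
coefficients, the second having a source term bounded by $C|\partial X^x|^2$.
By \eqref{eq:bdg} and Gronwall's lemma, each moment of these derivatives is
bounded uniformly in $x$ and $s\le t$. The chain rule and the Cauchy--Schwarz
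inequality therefore bound $P_s\psi$ and its first two derivatives at $x$ by
$C\|(1+|X_s^x|)^k\|_2\le C(1+|x|)^k$. The product rule and \eqref{eq:reg} give
the bound for $h^iP_s\psi$.
\end{proof}

Now let $g^0,\dots,g^{d_Y}$ be any $(\cX_s)$-progressive processes that are
bounded in every $L^m(\tilde P)$, $m<\infty$, uniformly in $s\le t$. Put
\[
\bar Z_s=\exp\Big(\sum_{i=0}^{d_Y}\int_0^sg^i_u\,dY^i_u\Big),\qquad
R^i_s=h^i(X_s)-g^i_s,\qquad Q_s=\frac12\sum_{i=1}^{d_Y}(R^i_s)^2 .
\]
The global error is
\[
e_s(\psi)=\E[(Z_s-\bar Z_s)\psi(X_s)\mid\cY_t],
\]
and the local errors are
\[
\ell^i_s(\psi)=\E[\bar Z_sR^i_s\,\psi(X_s)\mid\cY_t],\qquad
\kappa_s(\psi)=\E[\bar Z_sQ_s\,\psi(X_s)\mid\cY_t].
\]

\begin{theorem}\label{thm:general}
Let $q\ge2$, and suppose that $\sup_{s\le t}\|\bar Z_s\|_{q'}<\infty$ for some
$q'>q$. Suppose also that $\|\ell^i_s(\psi)\|_q\le\varepsilon$ and
$\|\kappa_s(\psi)\|_q\le\varepsilon$ for all $s\le t$, $\psi\in\mathcal U$ and
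$0\le i\le d_Y$. Then $\|e_t(\psi)\|_q\le C\varepsilon$ for all
$\psi\in\mathcal U$, where $C$ does not depend on $g$.
\end{theorem}

\begin{proof}
In this proof, sums run over $i=1,\dots,d_Y$. Since
$h^0+\frac12\sum_i(h^i)^2=0$, we have
\[
g^0_u+\tfrac12\sum_i(g^i_u)^2=Q_u-R^0_u-\sum_ih^i(X_u)R^i_u .
\]
It\^o's formula therefore gives
\[
Z_s-\bar Z_s=\sum_i\int_0^s\big\{(Z_u-\bar Z_u)h^i(X_u)+\bar Z_uR^i_u\big\}dY^i_u
+\int_0^s\bar Z_u\Big\{R^0_u+\sum_ih^i(X_u)R^i_u-Q_u\Big\}du .
\]
Multiply by $\psi(X_s)$, where $\psi\in\mathcal U$. This factor is
$\cX_t$-measurable, so it can be moved inside the integrals, and the resulting
integrands are bounded in $L^q$ by H\"older's inequality. Condition on $\cY_t$
using \eqref{eq:fubini}. The integrands in the display are $\cH_u$-measurable,
so by \eqref{eq:markov} we may then replace $\psi(X_s)$ by $\psi_u(X_u)$, where
$\psi_u=P_{s-u}\psi$. We obtain
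\begin{equation}\label{eq:error}
e_s(\psi)=\sum_i\int_0^s\big\{e_u(h^i\psi_u)+\ell^i_u(\psi_u)\big\}dY^i_u
+\int_0^s\Big\{\ell^0_u(\psi_u)+\sum_i\ell^i_u(h^i\psi_u)-\kappa_u(\psi_u)\Big\}du .
\end{equation}
Let $D(s)=\sup\{\|e_u(\psi)\|_q:u\le s,\ \psi\in\mathcal U\}$. This function is
nondecreasing, and it is finite by H\"older's inequality. By
Lemma~\ref{lem:semigroup}, all the test functions in \eqref{eq:error} lie in a
fixed multiple of $\mathcal U$. Hence \eqref{eq:bdg} yields
\[
D(s)^2\le C\int_0^s\big(D(u)^2+\varepsilon^2\big)du,\qquad s\le t,
\]
and Gronwall's lemma gives $D(t)\le C\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From here on $g^i=g^{\tau,i}$ and $\delta<\delta_0$. Thus $\bar Z=Z^{\tau,2}$
and $e_t=\rho_t-\rho_t^{\tau,2}$. For a random variable $\eta$, we write
$\eta=O(\delta^\gamma)$ if $\|\eta\|_m\le C_m\delta^\gamma$ for every
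$m<\infty$, with constants as uniform as those denoted by $C$. Exponents add
under multiplication, by H\"older's inequality, and are preserved by
conditional expectation. By \eqref{eq:scheme} and \eqref{eq:reg}, $g^i_s=O(1)$.

Two lemmas supply the hypotheses of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:moment}
For $s\le t$, we have $\|\bar Z_s\|_{5p/2}\le C$. Consequently, by H\"older's
inequality, $\|\bar Z_s\eta\|_{2p}\le C\delta^\gamma$ whenever
$\eta=O(\delta^\gamma)$.
\end{lemma}

\begin{lemma}\label{lem:local}
For $s\le t$, $\psi\in\mathcal U$ and $0\le i\le d_Y$, we have
$\|\ell^i_s(\psi)\|_{2p}+\|\kappa_s(\psi)\|_{2p}\le C\delta^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem~\ref{thm:general} with $q=2p$, $q'=5p/2$ and
$\varepsilon=C\delta^2$. As $\varphi$ and $\one$ are multiples of elements of
$\mathcal U$, we get
\begin{equation}\label{eq:both}
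\|e_t(\varphi)\|_{2p}+\|e_t(\one)\|_{2p}\le C\delta^2,
\end{equation}
which proves \eqref{eq:rho}. For the normalized filter we use the identity
\begin{equation}\label{eq:quotient}
\pi_t(\varphi)-\pi_t^{\tau,2}(\varphi)
=\frac{e_t(\varphi)-\pi_t(\varphi)\,e_t(\one)}{\rho_t^{\tau,2}(\one)} .
\end{equation}
By Jensen's inequality and \eqref{eq:fubini},
\[
\frac1{\rho_t^{\tau,2}(\one)}\le\exp\big(-\E[\log\bar Z_t\mid\cY_t]\big)
=\exp\Big(-\sum_{i=0}^{d_Y}\int_0^t\E[g^i_u]\,dY^i_u\Big)=O(1),
\]
because the last integrands are deterministic and bounded by $C$. The same
argument gives $1/\rho_t(\one)=O(1)$, and so
$\pi_t(\varphi)=\rho_t(\varphi)/\rho_t(\one)=O(1)$. It now follows from
\eqref{eq:both}, \eqref{eq:quotient} and the Cauchy--Schwarz inequality that
\[
\big\|\eta\,\big(\pi_t(\varphi)-\pi_t^{\tau,2}(\varphi)\big)\big\|_p\le C\delta^2
\qquad\text{whenever }\eta=O(1).
\]
The choices $\eta=1$ and $\eta=Z_t^{1/p}$ give the two bounds in \eqref{eq:pi}.
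\end{proof}

\section{Proof of technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Put $q=5p/2$, $\lambda=\|Lh\|_\infty\sqrt{d_Yd_V}$ and
$\beta=\frac78(\delta_0\wedge t)^{-2}$. Since
$2p\lambda(\delta_0\wedge t)\le1$,
\[
\tfrac12q^2\lambda^2\le\tfrac{25}{32}(\delta_0\wedge t)^{-2}<\beta,
\qquad\text{and}\qquad \beta\delta_j^2\le\tfrac78\ \text{ for all }j .
\]
Let $w_u^2=\sum_{r=1}^{d_V}(V^r_u-V^r_{\tau(u)})^2$, with $w_u\ge0$. By
\eqref{eq:scheme} and \eqref{eq:reg}, $|g^0_u|\le C(1+w_u)$ and
$\sum_{i\ge1}(g^i_u)^2\le(C+\lambda w_u)^2$. Given $\cX_t$, the variable
$\log\bar Z_s$ is Gaussian. Therefore
\[
\E[\bar Z_s^q]
=\E\exp\int_0^s\Big(qg^0_u+\frac{q^2}2\sum_{i\ge1}(g^i_u)^2\Big)du
\le C\,\E\exp\Big(\beta\int_0^tw_u^2\,du\Big),
\]
where the strict inequality $\frac12q^2\lambda^2<\beta$ absorbs the terms linear
in $w_u$. The last expectation factorizes over the intervals of the partition
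and the components of $V$. Jensen's inequality for the probability measure
$2u\,du/\delta_j^2$ on $[0,\delta_j]$ bounds each factor:
\[
\E\exp\Big(\beta\int_0^{\delta_j}(V^1_u)^2du\Big)
\le\int_0^{\delta_j}\E\exp\Big(\frac{\beta\delta_j^2}{2}\,\frac{(V^1_u)^2}{u}\Big)
\frac{2u\,du}{\delta_j^2}
=(1-\beta\delta_j^2)^{-1/2}\le e^{4\beta\delta_j^2}.
\]
The last step uses $(1-x)^{-1}\le1+8x$ for $0\le x\le\frac78$. Since
$\sum_j\delta_j^2\le t^2$, we conclude that
$\E[\bar Z_s^q]\le Ce^{4d_V\beta t^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Fix $s$, and put $a=\tau(s)$ and $\E_a=\E[\,\cdot\mid\cH_a]$. For $u\in[a,s]$
and a function $\chi$, write $\Delta_u\chi=\chi(X_u)-\chi(X_a)$.

If $\phi\in C_P^1$, then $\Delta_u\phi=O(\delta^{1/2})$, by the mean value
theorem and $X_u-X_a=O(\delta^{1/2})$. If $\chi\in C_P^2$, then
$\E_a[\Delta_u\chi]=\int_a^u\E_a[L^0\chi(X_v)]\,dv=O(\delta)$. Hence
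\begin{equation}\label{eq:weak}
\E_a[\phi(X_u)\Delta_u\chi]
=\phi(X_a)\,\E_a[\Delta_u\chi]+\E_a[\Delta_u\phi\,\Delta_u\chi]=O(\delta).
\end{equation}
The constants depend on $\phi$ and $\chi$ only through the growth bounds in the
definitions of $C_P^1$ and $C_P^2$.

Subtracting \eqref{eq:scheme} from It\^o's formula for $h^i(X_u)$ gives
\[
R^i_u=\sum_{r=0}^{d_V}\int_a^u\Delta_v(L^rh^i)\,dV^r_v,\qquad u\in[a,s].
\]
By \eqref{eq:bdg}, $R^i_u=O(\delta)$. Thus $Q_s\psi(X_s)=O(\delta^2)$, and
Lemma~\ref{lem:moment} gives the bound on $\kappa_s(\psi)$. Next, It\^o's
product rule shows that
\begin{equation}\label{eq:key}
\begin{split}
\E_a[R^i_s\,\psi(X_s)]=\int_a^s\E_a\Big[&R^i_u\,L^0\psi(X_u)
+\psi(X_u)\,\Delta_u(L^0h^i)\\
&+\sum_{r=1}^{d_V}L^r\psi(X_u)\,\Delta_u(L^rh^i)\Big]du=O(\delta^2).
\end{split}
\end{equation}
Indeed, the first term in the integrand is $O(\delta)$ because $R^i_u$ is. The
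others are $O(\delta)$ by \eqref{eq:weak}: the functions $L^rh^i$ are in $C_P^2$
by \eqref{eq:reg}, while $\psi$ and $L^r\psi$, $r\ge1$, are in $C_P^1$ with
bounds uniform over $\psi\in\mathcal U$.

It remains to insert the weight $\bar Z_s$. We compare it with the weight
obtained by taking a Picard step from $a$ to $s$,
\[
\hat Z=\bar Z_a\exp\Big(\sum_{j=0}^{d_Y}h^j(X_a)(Y^j_s-Y^j_a)\Big).
\]
This variable is $\cH_a$-measurable, and $\hat Z=\bar Z_a\,O(1)$ because $h$ is
bounded. Since $g^j_u-h^j(X_a)=O(\delta^{1/2})$, inequality \eqref{eq:bdg} gives
\[
\log\bar Z_s-\log\hat Z
=\sum_{j=0}^{d_Y}\int_a^s\big(g^j_u-h^j(X_a)\big)dY^j_u=O(\delta).
\]
From $|e^x-e^y|\le(e^x+e^y)|x-y|$ we get
$|\bar Z_s-\hat Z|\le(\bar Z_s+\bar Z_a)\,O(\delta)$. As $\cY_t\subset\cH_a$,
\[
\ell^i_s(\psi)=\E\Big[\hat Z\,\E_a[R^i_s\psi(X_s)]
+(\bar Z_s-\hat Z)\,R^i_s\psi(X_s)\Bigm|\cY_t\Big].
\]
By \eqref{eq:key} and $R^i_s=O(\delta)$, the variable being conditioned is at
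most $(\bar Z_s+\bar Z_a)\,O(\delta^2)$ in absolute value.
Lemma~\ref{lem:moment} then gives $\|\ell^i_s(\psi)\|_{2p}\le C\delta^2$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BC}
A.~Bain and D.~Crisan.
\emph{Fundamentals of Stochastic Filtering}. Springer, New York, 2009.

\bibitem{CKO}
D.~Crisan, T.~G.~Kurtz and S.~Ortiz-Latorre.
Particle representation for the solution of the filtering problem. Application
to the error expansion of filtering discretizations. arXiv:2104.04773, 2021.

\bibitem{CL}
D.~Crisan and K.~Li.
Generalised particle filters with Gaussian mixtures. arXiv:1306.0255, 2013.

\bibitem{CLO}
D.~Crisan, A.~Lobbe and S.~Ortiz-Latorre.
Pathwise approximations for the solution of the non-linear filtering problem.
arXiv:2101.03957, 2021.

\bibitem{CO14}
D.~Crisan and S.~Ortiz-Latorre.
A second order time discretization of the solution of the non-linear filtering
problem. arXiv:1408.5678, 2014.

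\bibitem{CO17}
D.~Crisan and S.~Ortiz-Latorre.
A high order time discretization of the solution of the non-linear filtering
problem. arXiv:1711.08012, 2017.

\bibitem{Fr}
A.~Friedman.
\emph{Stochastic Differential Equations and Applications}, Vol.~1.
Academic Press, New York, 1975.

\bibitem{Pi}
J.~Picard.
Approximation of nonlinear filtering problems and order of convergence.
In \emph{Filtering and Control of Random Processes}, Lecture Notes in Control
and Information Sciences 61, 219--236. Springer, Berlin, 1984.

\bibitem{TT}
D.~Talay and L.~Tubaro.
Expansion of the global error for numerical schemes solving stochastic
differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

\bibitem{Ta}
H.~Tanaka.
A new proof for the convergence of Picard's filter using partial Malliavin
calculus. arXiv:1311.6090, 2013.

\end{thebibliography}

\end{document}
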